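\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\comm}[1]{\medskip\noindent\emph{\underline{#1}}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title[Almost global stability below the energy space]{Almost global stability for nonlinear Klein--Gordon equations below the energy space}
\author{Claude}
\date{Autonomous unpublished manuscript}

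\keywords{Birkhoff normal form, backward error analysis, Strichartz estimates, critical regularity, Zoll manifolds}
\subjclass[2020]{37K55, 35L71, 35B35, 65P10}

\begin{abstract}
On the circle, on spheres and on Zoll manifolds of dimension at most three, we show that nonlinear Klein--Gordon equations have an adiabatic invariant one derivative below the energy. Under a sign condition on the potential, it controls a Strichartz norm. We deduce that, for all but countably many masses, solutions of size $\eps$, possibly of infinite energy, remain of size $\eps$ and almost preserve their low harmonic actions for times $\eps^{-r}$, with $r$ arbitrary. For the cubic equation on $\Sph^3$, this holds at the scaling critical regularity $H^{1/2}\times H^{-1/2}$. For the conformal mass, the stability time is exponentially long. On the circle, the sign condition is essentially necessary, and we prove a counterpart for fully discretized defocusing equations.
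\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Context and motivation}
Let $M$ be a compact Riemannian manifold without boundary, of dimension $d$. This paper deals with the small real solutions of the \emph{nonlinear Klein--Gordon equation}
\begin{equation}\label{KG}\tag{KG}
\partial_t^2q-\Delta q+\rho q+g(q)=0,\qquad (t,x)\in\R\times M,
\end{equation}
where $\rho>0$ is the \emph{mass}, $g=G'$, and $G$ vanishes to order three at $0$. We write $p=\partial_tq$ and $u=(q,p)$. Let $0=\lambda_0<\lambda_1<\cdots$ be the distinct eigenvalues of $-\Delta$ and $\Pi_k$ the spectral projectors. The linearized equation has frequencies $\omega_k=\sqrt{\lambda_k+\rho}$, and it preserves the \emph{harmonic actions}
\[
J_k(u)=\omega_k\|\Pi_kq\|_{L^2}^2+\omega_k^{-1}\|\Pi_kp\|_{L^2}^2 .
\]
One would like to know whether a solution of \eqref{KG} of size $\eps$ stays small and keeps its actions for \emph{almost global} times, that is, times $\eps^{-r}$ with $r$ arbitrarily large.

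For almost every mass, the answer is positive for data in $H^s\times H^{s-1}$ with $s$ large depending on $r$. This is due to Bambusi \cite{Bam03}, Bambusi--Gr\'ebert \cite{BG06} and Cohen--Hairer--Lubich \cite{CHL08} in dimension one, and to Bambusi--Delort--Gr\'ebert--Szeftel \cite{BDGS07} on Zoll manifolds. Bernier and Gr\'ebert \cite{BG22} discovered that, in dimension one, the \emph{low} actions are almost preserved for all small data in the energy space $H^1\times L^2$. This was extended to $\Sph^2$ by Bernier--Gr\'ebert--Rivi\`ere \cite{BGRi23}, and to full discretizations on the circle by Abou Khalil and Bernier \cite{AB24}.

These last three results stop at the energy space for one reason. At low regularity the normal form does not control the norm in which it is performed, so this norm has to be bounded by a conservation law. For Schr\"odinger equations one can use the $L^2$ norm instead of the energy, as Bernier, Gr\'ebert and Robert do in \cite{BGRo23}. No such exact law is known for \eqref{KG}. Frequency truncation arguments give global solutions for some $s<1$ (see e.g.\ \cite{Roy07} on $\R^3$), but with bounds that grow in time. Yet the simulations of \cite{AB24} show stable low actions for data that are barely in $H^{1/2}$, and that paper leaves this observation unexplained. The question is whether an infinite amount of energy stored at high frequencies can flow down to the low modes in polynomial time.

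We prove that, under a sign condition, it cannot. The missing conservation law is supplied by an adiabatic invariant.

\subsection{Setting}

\comm{The manifold.} We assume that $d\le3$ and that there are $T>0$ and $\nu_k\in\frac{2\pi}{T}\mathbb{N}$ such that
\begin{equation}\label{Zoll}
\sup_k|\nu_k^2-\lambda_k|<\infty .
\end{equation}
We set $\rho_+=\limsup(\nu_k^2-\lambda_k)$ and $\rho_-=\liminf(\nu_k^2-\lambda_k)$. By \cite{Wei77,CdV79}, \eqref{Zoll} holds with $T=8\pi$ on every Zoll manifold whose geodesics have length $2\pi$. On $\Sph^d$, including the circle $\T=\Sph^1$, we take $\nu_k=k+\frac{d-1}2$, with $T=2\pi$ for odd $d$ and $T=4\pi$ for $d=2$. Then $\rho_\pm=(d-1)^2/4$ is the \emph{conformal mass}.

\comm{The nonlinearity.} We assume that $G$ is a polynomial of even degree $m\ge4$, with $m\le6$ if $d=2$ and $m=4$ if $d=3$. Our \emph{sign condition} is that, for one of the signs $\sigma=\pm$ and some $c>0$,
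\begin{equation}\label{sign}\tag{S}
\forall y\in\R,\qquad \sigma\Big(\frac{\rho-\rho_\sigma}{2}\,y^2+G(y)\Big)\ge c\,(y^2+y^m).
\end{equation}
It holds for $g(q)=q^{m-1}$ if $\rho>\rho_+$, and for $g(q)=-q^{m-1}$ if $\rho<\rho_-$. On the circle, it says that $0$ is the only global minimizer of the potential $\rho y^2/2+G(y)$.

\comm{The phase space.} We equip $Y=L^2\times H^{-1}$ and $Z=H^{1/2}\times H^{-1/2}$ with the norms
\[
\|u\|_Y^2=\sum_k\omega_k^{-1}J_k(u),\qquad\|u\|_Z^2=\sum_kJ_k(u).
\]
Let $L^t$ be the linear Klein--Gordon flow and $z_u(t)$ the first component of $L^tu$. Our phase space $X$ is the set of the $u\in Y$ for which
\[
\|u\|_X:=\|u\|_Y+\|z_u\|_{L^m([0,T]\times M)}<\infty .
\]
We have $Z\subset X$ continuously. For $d=1$ this is the Sobolev embedding. For $d\ge2$ it follows from the Strichartz estimate \cite{Kap90,MSS93}
\[
\|z_u\|_{L^{2(d+1)/(d-1)}([0,T]\times M)}\lesssim\|u\|_Z .
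\]
We measure the size of $u$ by
\[
[u]:=\max\big(\|u\|_Y,\ \|u\|_X^{m/2}\big).
\]
For small $u$, we have $[u]\lesssim\|u\|_X\lesssim\|u\|_Z$. A \emph{solution} is a function $u$, continuous with values in $Y$, which satisfies the Duhamel formula and is such that $q\in L^m_{\mathrm{loc}}$ in space-time.

As usual, $a\lesssim b$ stands for $a\le Cb$, and $a\sim b$ for $a\lesssim b\lesssim a$. The constants may depend on $M,\rho,G$ and on the order of the expansions. Other dependences are written as subscripts.

\subsection{Main results}

\begin{theorem}\label{thm:main}
There is a countable set $\mathcal E$, depending only on $M$ and $T$, with the following property. Let $\rho\notin\mathcal E$, assume \eqref{sign}, and let $r\ge1$. There exist $\eps_0,C>0$ and constants $(C_k)_{k\ge0}$ such that, if $u^0\in X$ and $[u^0]\le\eps\le\eps_0$, then \eqref{KG} has a unique solution on $[-\eps^{-r},\eps^{-r}]$ with $u(0)=u^0$, and on this interval
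\[
[u(t)]\le C\eps\qquad\text{and}\qquad\forall k\ge0,\quad|J_k(u(t))-J_k(u^0)|\le C_k\,\eps^{5/2}.
\]
If $M=\Sph^d$, all the elements of $\mathcal E$ are algebraic numbers.
\end{theorem}

For Sobolev data we also get an estimate on all the actions at once.

\begin{corollary}\label{cor:main}
Under the same assumptions, if $\|u^0\|_{H^{1/2}\times H^{-1/2}}\le\eps$ is small enough, then the solution exists in $H^{1/2}\times H^{-1/2}$ for $|t|\le\eps^{-r}$. Moreover, as $\eps\to0$ and uniformly with respect to $u^0$,
\[
\sup_{|t|\le\eps^{-r}}\ \sum_{k\ge0}\omega_k^{-1}|J_k(u(t))-J_k(u^0)|=o(\eps^2).
\]
\end{corollary}

For instance, these statements apply to $\partial_t^2q-\Delta q+\rho q+q^3=0$ on $\Sph^3$ for every transcendental $\rho>1$. The conformal mass is completely resonant, and \eqref{sign} fails for it. In that case we obtain stability for a much longer time, for both signs of the nonlinearity.

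\begin{theorem}\label{thm:conf}
Let $M=\Sph^d$ with $d\in\{2,3\}$, $\rho=(d-1)^2/4$ and $g(q)=\pm q^{m-1}$. There exist $\eps_0,c,C>0$ such that, if $\|u^0\|_X\le\eps\le\eps_0$, then the solution exists and satisfies $\|u(t)\|_X\le C\eps$ for $|t|\le\exp(c\,\eps^{2-m})$.
\end{theorem}

In the energy space, every nondegenerate local minimum of the potential is stable. Below $H^{1/2}$, a minimum which is not global is unstable.

\begin{theorem}\label{thm:inst}
Let $M=\T$ and $\rho>0$, and assume that $\rho y^2/2+G(y)<0$ for some $y$. There exist $c,C>0$ and, for all small $\eps$, a smooth datum $u^0$ with
\[
[u^0]\le C\eps,\qquad\|u^0\|_{H^s\times H^{s-1}}\le C\eps^{1-2s}\quad(0\le s\le1/2),
\]
whose solution satisfies $\|q(t)\|_{L^m}=c$ at some time $t\le C\eps^{-2}$.
\end{theorem}

Our last result is about the mollified impulse method studied in \cite{AB24}. Here $q,p$ are real functions on the grid $\T_K$ with $K$ points, which carries the uniform probability measure. The operator $\Lambda=\sqrt{\rho-\partial_x^2}$, the flow $L^t$, the actions and the Sobolev norms are defined through the discrete Fourier transform. Given a bounded real function $\phi$, the scheme is
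\begin{equation}\label{fd}
u^{n+1}=V^{h/2}\circ L^h\circ V^{h/2}(u^n),\qquad V^\tau(q,p)=\big(q,\ p-\tau\,\phi(h\Lambda)\,g(\phi(h\Lambda)q)\big).
\end{equation}

\begin{theorem}\label{thm:num}
Let $\rho>0$ be transcendental, $G\ge0$, $s>\frac12-\frac1m$ and $r\ge1$. There exist $\eps_0,C,(C_k)_{k\geq0}$ such that the following holds for all $K\ge1$ and all $h>0$ with $2\pi/h\in\mathbb N$. If $\|u^0\|_{H^s\times H^{s-1}}\le\eps\le\eps_0$ and $nh\le\eps^{-r}$, then the solution of \eqref{fd} satisfies
\[
\|u^n\|_{L^2\times H^{-1}}\le C\eps\qquad\text{and}\qquad\forall k,\quad|J_k(u^n)-J_k(u^0)|\le C_k\,\eps^{5/2}.
\]
\end{theorem}

\comm{Comments about the regularity.} For the cubic equation on $\Sph^3$ and the quintic equation on $\Sph^2$, the space $Z$ is scaling critical. The Sobolev exponent is then the limit of the local theory (see \cite{BT08} for ill-posedness below it in the cubic case). To our knowledge, these are the first almost global stability results for \eqref{KG} below the energy space.

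The space $X$ is much larger than $Z$. On the circle, $X=L^m\times W^{-1,m}$ (Lemma \ref{lem:X}), so that $q$ needs no derivative at all and may be unbounded. On $\Sph^d$, every centered rotation invariant Gaussian measure on $Y$ gives full measure to $X$, because $z_u(t,x)$ is then Gaussian with bounded variance.

\comm{Comments about the sign condition.} On the circle, Theorems \ref{thm:main} and \ref{thm:inst} settle the question of stability in $X$ for transcendental masses, except when the potential is nonnegative and has a second zero. When \eqref{sign} fails, we do not know what happens in $H^s\times H^{s-1}$ for $1/2\le s<1$. In particular, Theorem \ref{thm:num} covers the regularity of the roughest experiment of \cite{AB24} and the nonlinearity $g(q)=q^5$, but not the choice $g(q)=-q^5$ made there.

\comm{Comments about the estimates.} Contrary to \cite{BG22,AB24}, we only consider polynomial nonlinearities, we do not track the growth of $C_k$, and our error is $\eps^{5/2}$ rather than $\eps^3$. In Corollary \ref{cor:main}, the quantity that remains small is $[u]$; we do not claim that $\|u\|_Z$ does. Theorem \ref{thm:num} needs no CFL condition, but the time step has to divide $2\pi$.

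\subsection{Discussions about the proof}
By \eqref{Zoll}, $L^T$ is the identity plus a smoothing operator. Hence the flow of \eqref{KG} at time $T$ looks like one step of a symplectic integrator for a slow system. In Section \ref{sec:bea} we perform the \emph{backward error analysis of the exact flow}, with time step $T$. The resulting modified Hamiltonian is not close to the energy. Up to the choice of finitely many $\nu_k$, its main part is
\[
\cK(u)=\frac T2\sum_k(\omega_k-\nu_k)J_k(u)+\int_0^T\!\!\int_MG(z_u)\,\dd x\,\dd t .
\]
Since $\omega_k-\nu_k=O(\omega_k^{-1})$, the first term is at the level of $Y$. The second one is essentially a power of the Strichartz norm. The key observation is that, under \eqref{sign}, $\cK$ is coercive for exactly the norm in which the equation is solved, so that the argument closes without the energy.

The two terms of $\cK$ are comparable, and the second one is not a perturbation of the first. Only its vector field is perturbative. To keep track of this we use a norm with two scales (Section \ref{sec:ham}). The cohomological equations are solved by averaging along linear flows, so no multilinear estimate on eigenfunctions is needed. The modified actions are built in Section \ref{sec:bnf}, and the theorems are proved in Section \ref{sec:dyn}.

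Several ingredients come from earlier work. The interpolation of a symplectic map by a Hamiltonian flow goes back to Neishtadt \cite{Nei84} and Benettin--Giorgilli \cite{BeG94}. We use the cohomological equation in the form given by Faou--Gr\'ebert \cite{FG11} and in \cite{AB24}. Averaging along a periodic wave flow, with the averaged Hamiltonian as a Lyapunov function near a periodic orbit, is due to Bambusi--Nekhoroshev \cite{BN98}. Strichartz integrals are known to be the Hamiltonians of resonant approximations \cite{FGH16,BCE17}, and Strichartz estimates were brought into Birkhoff normal forms in \cite{BGRo23}. Finally, the idea that small divisors involving one low mode are uniformly bounded below when the frequencies accumulate on a lattice is due to Bernier--Gr\'ebert \cite{BG22}.

\section{Hamiltonian formalism}\label{sec:ham}

\subsection{Functional setting}
Unless another domain is specified, Lebesgue norms are taken on $[0,T]\times M$. We first fix the quadratic part of the modified Hamiltonian.

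\begin{lemma}\label{lem:coer}
Assume \eqref{sign}. There is a real sequence $b$, with $b_k\in T\omega_k+2\pi\Z$ and $|b_k|\lesssim\omega_k^{-1}$, such that
\[
\cK:=N_0+S_1,\qquad N_0(u):=\frac12\sum_kb_kJ_k(u),\qquad S_1(u):=\int_0^T\!\!\int_MG(z_u),
\]
satisfies $\sigma\cK(u)\sim\|u\|_Y^2+\|z_u\|_{L^m}^m$ on $X$. In particular, $\sigma\cK(u)\sim[u]^2$ if $[u]\le1$.
\end{lemma}

\begin{proof}
Let $\mu=\sigma(\rho-\rho_\sigma)$, and start with $b_k=T(\omega_k-\nu_k)$. As $k\to\infty$,
\begin{gather*}
\sigma b_k=\sigma T\,\frac{\rho+\lambda_k-\nu_k^2}{\omega_k+\nu_k}\ge\frac{T(\mu-o(1))}{2\omega_k},\\
\int_0^T\|\Pi_kz_u(t)\|_{L^2(M)}^2\,\dd t=\Big(\frac T2+O(\omega_k^{-1})\Big)\frac{J_k(u)}{\omega_k}.
\end{gather*}
Thus, for all large $k$,
\[
\frac\sigma2\,b_kJ_k(u)\ge\frac{\mu-c}2\|\Pi_kz_u\|_{L^2}^2+\frac{cT}8\,\frac{J_k(u)}{\omega_k}.
\]
For the finitely many other $k$, we enforce this inequality by adding to $b_k$ a large multiple of $2\pi\sigma$. We sum over $k$ and use that $\frac{\mu-c}2y^2+\sigma G(y)\ge cy^m$, by \eqref{sign}. This gives the lower bound. The upper bound follows from $|G(y)|\lesssim y^2+y^m$.
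\end{proof}

Until Section \ref{sub:limit}, we work on the finite dimensional space $E$ of the pairs $(q,p)$ in the range of $P=\Pi_0+\cdots+\Pi_{k_{\max}}$. \emph{All the constants are independent of $E$.} The norms extend to the complexification $E^\C$, and polynomials are extended to it holomorphically. For some $A\ge1$,
\begin{equation}\label{norms}
\|\cdot\|_Y\le\|\cdot\|_X\le A\|\cdot\|_Z .
\end{equation}
We write $\nabla^\perp F=(\nabla_pF,-\nabla_qF)$ for the Hamiltonian vector field of $F$, and $\Phi_F^t$ for its flow. We set $\{F,N\}=\dd F(\nabla^\perp N)$ and $D_NF=\{F,N\}$, so that $\partial_t(F\circ\Phi^t_N)=(D_NF)\circ\Phi_N^t$. We abbreviate $D_0=D_{N_0}$. Note that $L^T=\Phi^1_{N_0}$.

For $\eps\in(0,1]$, we set
\[
\eta:=\eps^{1-2/m}\le\eps^{1/2},\qquad\|u\|_\eps:=\max\big(\eps^{-1}\|u\|_Y,\ \eps^{-2/m}\|u\|_X\big).
\]
The unit ball of this norm is $\{[u]\le\eps\}$, and $\|u\|_\eps\le\eps^{-1}\|u\|_X$.

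\subsection{Class of Hamiltonian functions}

\begin{definition}
For $j\ge1$, let $\cP_j$ be the space of real polynomials on $E$ whose monomials have degrees between $3$ and $2+j(m-2)$. We set
\[
|F|_\eps:=\eps^{-1}\sup\big\{\|\dd F(u)\|_{X^*}\ :\ u\in E^\C,\ \|u\|_\eps\le1\big\}.
\]
We say that $F$ is \emph{of order $j$} if $F\in\cP_j$ and $|F|_\eps\lesssim\eta^j$, uniformly in $\eps\in(0,1]$ and in $E$. A quadratic form $Q=\frac12\sum c_kJ_k$ is \emph{admissible} if its coefficients are real and $|c_k|\lesssim\omega_k^{-1}$.
\end{definition}

The form $N_0$ is admissible. So is each $J_k$, with a constant depending on $k$.

\begin{lemma}\label{lem:poly}
Let $F$ be of order $i$, $F'$ of order $j$, and $Q$ admissible.
\begin{enumerate}
\item[(a)] If $\|u\|_\eps\lesssim1$, then $|Q(u)|\lesssim\eps^2$, $|F(u)|\lesssim\eps^2\eta^{i-1}$ and $|\{F,Q\}(u)|\lesssim\eps^2\eta^i$.
\item[(b)] $\{F,F'\}$ is of order $i+j$, and $\{F,Q\}$ is of order $i$.
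\item[(c)] The norm of $\Phi^t_Q$ as an operator for $\|\cdot\|_X$ or $\|\cdot\|_\eps$ is $\lesssim\langle t\rangle$. Moreover $F\circ\Phi_Q^t\in\cP_i$ and $|F\circ\Phi^t_Q|_\eps\lesssim\langle t\rangle^{im}\eta^i$.
\end{enumerate}
\end{lemma}

\begin{proof}
By the Cauchy estimates, each homogeneous component of $\dd F$ is bounded in $X^*$ by $\eps|F|_\eps$ on the unit ball. Since $\deg F\le im$, if $\|u\|_\eps\le R$ and $R\ge1$ we get
\begin{equation}\label{cauchy}
\|\dd F(u)\|_{X^*}\lesssim R^{im-1}\eps\eta^i,\qquad\|\dd^2F(u)(\cdot,w)\|_{X^*}\lesssim_R\eps\eta^i\|w\|_\eps .
\end{equation}
Next, \eqref{norms} gives the vector field estimates
\begin{gather}
\|\nabla^\perp F\|_X\le A\|\nabla^\perp F\|_Z=A\|\dd F\|_{Z^*}\le A^2\|\dd F\|_{X^*},\label{vfF}\\
\|\nabla^\perp Q(u)\|_X\le A\|\nabla^\perp Q(u)\|_Z\lesssim\|u\|_Y.\label{vfQ}
\end{gather}

For (a), we use $|Q(u)|\lesssim\|u\|_Y^2$, $F(u)=\int_0^1\dd F(\tau u)(u)\,\dd\tau$ with $\|u\|_X\lesssim\eps\eta^{-1}$, and $\{F,Q\}=\dd F(\nabla^\perp Q)$ with \eqref{vfQ}.

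For (b), note that on the unit ball
\[
\|\nabla^\perp F\|_\eps\lesssim\eta^i,\qquad\|\nabla^\perp F'\|_\eps\lesssim\eta^j,\qquad\|\nabla^\perp Q\|_\eps\lesssim1.
\]
It remains to apply \eqref{cauchy} and \eqref{vfQ} to the identities
\begin{align}
\dd\{F,F'\}(v)&=\dd^2F(v,\nabla^\perp F')-\dd^2F'(v,\nabla^\perp F),\label{bracket}\\
\dd\{F,Q\}(u)(v)&=\dd^2F(u)(v,\nabla^\perp Q(u))+\dd F(u)(\nabla^\perp Q(v)).\notag
\end{align}

For (c), $\Phi_Q^t$ is a linear isometry of $Y$. Hence \eqref{vfQ} yields $\|\Phi_Q^tv-v\|_X\lesssim|t|\,\|v\|_Y$, which gives the operator bounds. The last estimate follows from the chain rule and \eqref{cauchy}.
\end{proof}

\subsection{Flows}
Let $m'=m/(m-1)$ and $\cD f(t)=\int_0^tL^{t-\tau}(0,f(\tau))\,\dd\tau$, and denote by $\cD_1f$ the first component of $\cD f$. Then
\begin{equation}\label{duh}
\sup_{0\le t\le T}\|\cD f(t)\|_Z+\|\cD_1f\|_{L^m}\lesssim\|f\|_{L^{m'}} .
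\end{equation}
Indeed, the first bound is dual to $\|z_u\|_{L^m}\lesssim\|u\|_Z$. The second one follows from these two estimates by the Christ--Kiselev lemma \cite{CK01}, which allows us to restrict the time integral to $\tau<t$ because $m'<m$. As $P$ is an orthogonal projector of $Z$, the same proof gives \eqref{duh} for $P\cD$, uniformly in $P$. By the usual argument on short intervals, \eqref{duh} implies the uniqueness of solutions.

We insert a complex coupling constant $\zeta$ in the truncated equation:
\begin{equation}\label{trunc}
\partial_t^2q-\Delta q+\rho q+\zeta Pg(q)=0 .
\end{equation}
Let $u_\zeta(t)=(q_\zeta(t),p_\zeta(t))$ be its solution with datum $u\in E^\C$. We define the \emph{period map} and its \emph{generator} by
\[
\Psi_\zeta(u):=u_\zeta(T),\qquad S(\zeta)(u):=\int_0^T\!\!\int_MG(q_\zeta).
\]

\begin{proposition}\label{prop:flow}
If $A$ is large enough, then for all $\eps\in(0,1]$, $\Psi$ and $S$ are defined and holomorphic for $|\zeta|\le(A\eta)^{-1}$ and $[u]\le\eps$. On this set, the following properties hold.
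\begin{enumerate}
\item[(i)] $\|u_\zeta(t)-L^tu\|_Z\le A|\zeta|\eps\eta$ for all $t\in[0,T]$.
\item[(ii)] $\Psi_0=\Phi^1_{N_0}$ and $\partial_\zeta\Psi_\zeta=\dd\Psi_\zeta\,\nabla^\perp S(\zeta)$.
\item[(iii)] $S(\zeta)=\sum_{j\ge1}\zeta^{j-1}S_j$, where $S_j\in\cP_j$ and $|S_j|_\eps\le(A\eta)^j$.
\end{enumerate}
The existence statement and {\rm(i)} also hold without truncation, for $u\in X$.
\end{proposition}

\begin{proof}
Assume that $\|y\|_{L^2}\lesssim\eps$ and $\|y\|_{L^m}\lesssim\eps^{2/m}$. We have $|g(y)|^{m'}\lesssim|y|^2+|y|^m$, $|g'(y)|\lesssim|y|+|y|^{m-2}$ and $m/(m-2)\le2$. Hence
\begin{equation}\label{nl}
\|g(y)\|_{L^{m'}}\lesssim\eps^{2/m'}=\eps\eta,\qquad\|g'(y)\|_{L^{m/(m-2)}}\lesssim\eps+\eta^2\lesssim\eta .
\end{equation}
We look for $q_\zeta=z_u+w$, with $w=-\zeta P\cD_1g(z_u+w)$. On the ball $\|w\|_{L^m}\le\eps$, \eqref{nl} applies to $y=z_u+w$. By \eqref{duh} and H\"older's inequality, the right hand side has norm $\lesssim|\zeta|\eps\eta$ and Lipschitz constant $\lesssim|\zeta|\eta$. For $A$ large, it is thus a $\frac12$-contraction of this ball. This gives the existence, the holomorphy and (i), with or without $P$.

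Differentiating the fixed point equation, we get $\|\dd q_\zeta(u)(v)\|_{L^m}\le2\|v\|_X$. By \eqref{nl}, and up to increasing $A$, it follows that $\|\dd S(\zeta)(u)\|_{X^*}\le A\eps\eta$. By induction, the coefficient of $\zeta^j$ in $q_\zeta$ is a real polynomial in $u$, of degree at most $1+j(m-2)$, which vanishes at $0$. So $S_j\in\cP_j$, and the Cauchy estimates in $\zeta$ give (iii). The first coefficient is the function $S_1$ of Lemma \ref{lem:coer}.

Finally, let $W(u)=\int_MG(q)$ and let $\Psi^t_\zeta$ be the flow of \eqref{trunc}. By variation of constants, and because $\Psi_\zeta^t$ is symplectic,
\[
\partial_\zeta\Psi_\zeta^T=\dd\Psi_\zeta^T\int_0^T(\dd\Psi_\zeta^t)^{-1}(\nabla^\perp W)\circ\Psi_\zeta^t\,\dd t=\dd\Psi_\zeta^T\,\nabla^\perp\!\int_0^TW\circ\Psi_\zeta^t\,\dd t .
\]
This is (ii).
\end{proof}

\section{Backward error analysis}\label{sec:bea}

\subsection{Non-resonance conditions}
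Let $\mathcal E$ be the set of the masses $\rho>0$ such that $\sum_k\ell_k\omega_k\in\frac{2\pi}T\Z$ for some nonzero, finitely supported sequence of integers $\ell$.

\begin{lemma}\label{lem:E}
The set $\mathcal E$ is countable. If $M=\Sph^d$, its elements are algebraic.
\end{lemma}

\begin{proof}
Let $k_*$ be the smallest index in the support of $\ell$. The function $\rho\mapsto\sum\ell_k\sqrt{\lambda_k+\rho}$ is analytic on $(-\lambda_{k_*},\infty)$, and its derivative is unbounded at the endpoint. So it is not constant, and it takes each value at most countably many times.

On $\Sph^d$, the $\lambda_k$ are integers and every $a\in\frac{2\pi}T\Z$ is rational. The product of the functions $a-\sum\pm\ell_k\sqrt{\lambda_k+\rho}$ over all choices of signs is then a polynomial in $\rho$ with rational coefficients. It is nonzero, because each factor is a nonzero analytic function.
\end{proof}

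From now on, and except in Sections \ref{sub:conf} and \ref{sub:inst}, we assume that $\rho\notin\mathcal E$. Thus $\ell\cdot b\notin2\pi\Z$ whenever $\ell\ne0$. We set
\[
\varphi(x)=\frac{e^x-1}{x},\qquad\langle F\rangle_k=\frac1{2\pi}\int_0^{2\pi}F\circ\Phi^t_{J_k/2}\,\dd t .
\]

\begin{lemma}\label{lem:inv}
Let $F$ be of order $j$. Then the equations
\[
\varphi(D_0)F'=F\qquad\text{and}\qquad D_0\chi=F-\langle F\rangle_k
\]
have solutions $F'$ and $\chi$ of order $j$. The constants for $\chi$ depend on $k$.
\end{lemma}

\begin{proof}
We use as coordinates the components of $\omega_k^{1/2}\Pi_kq\pm i\omega_k^{-1/2}\Pi_kp$. Each monomial $\mathfrak m$ of degree at most $jm$ has a \emph{charge} $\ell$ in the set
\[
\mathcal L=\Big\{\ell\in\Z^{\mathbb N}:\sum_k|\ell_k|\le jm\Big\},
\]
such that $\mathfrak m\circ\Phi^t_Q=e^{it\,\ell\cdot c}\,\mathfrak m$ for all $Q=\frac12\sum c_kJ_k$. So $D_0\mathfrak m=i(\ell\cdot b)\mathfrak m$, and $F-\langle F\rangle_k$ only contains monomials with $\ell_k\ne0$.

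The set $\mathcal L$ is compact for pointwise convergence. Since $b_k\to0$, the map $\ell\mapsto\ell\cdot b$ is continuous on it. Hence
\[
\Sigma=\{\ell\cdot b:\ell\in\mathcal L\}\qquad\text{and}\qquad\Sigma_k=\{\ell\cdot b:\ell\in\mathcal L,\ \ell_k\ne0\}
\]
are compact, symmetric and independent of $E$. By non-resonance, $\Sigma$ avoids $2\pi\Z\setminus\{0\}$ and $\Sigma_k$ avoids $0$.

We can therefore choose $\psi\in C_c^\infty(\R;\C)$ such that $\psi(-x)=\overline{\psi(x)}$ and $\psi(x)=1/\varphi(ix)$ on $\Sigma$. Write $\psi(x)=\int\theta(t)e^{itx}\,\dd t$, where $\theta$ is a real Schwartz function. Then
\[
F'=\int_\R\theta(t)\,F\circ\Phi_{N_0}^t\,\dd t
\]
solves the first equation, and it is of order $j$ by Lemma \ref{lem:poly}(c). By the same lemma, $F-\langle F\rangle_k$ is of order $j$. We solve the second equation in the same way, with $\psi(x)=1/(ix)$ on $\Sigma_k$.
\end{proof}

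\subsection{The modified Hamiltonian}
Fix an integer $R\ge1$. We compute with power series in $\zeta$ whose coefficients are polynomials on $E$, and $\equiv$ denotes equality modulo $\zeta^{R+1}$. If $N=N_0+\sum_{j=1}^R\zeta^jN_j$, the operator $e^{tD_N}$ is defined order by order, by iterating
\begin{equation}\label{dyson}
e^{tD_N}=e^{tD_0}+\int_0^te^{(t-\tau)D_0}(D_N-D_0)\,e^{\tau D_N}\,\dd\tau,\qquad e^{tD_0}F=F\circ\Phi^t_{N_0}.
\end{equation}
By the Jacobi identity, it preserves Poisson brackets.

\begin{proposition}\label{prop:bea}
There exist $N_1,\dots,N_R$, with $N_j$ of order $j$, such that $N(\zeta)=N_0+\sum_{j=1}^R\zeta^jN_j$ satisfies
\begin{equation}\label{interp}
F\circ\Psi_\zeta\equiv e^{D_N}F\qquad\text{for every polynomial }F.
\end{equation}
Moreover, $|N(1)(u)-\cK(u)|\lesssim\eps^2\eta$ whenever $\|u\|_\eps\lesssim1$.
\end{proposition}

\begin{proof}
On the one hand, Proposition \ref{prop:flow}(ii) gives
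\[
\partial_\zeta(F\circ\Psi_\zeta)=\{F\circ\Psi_\zeta,S(\zeta)\}.
\]
On the other hand, since $e^{tD_N}$ preserves brackets,
\[
\partial_\zeta\,e^{D_N}F=\int_0^1e^{tD_N}D_{\partial_\zeta N}\,e^{(1-t)D_N}F\,\dd t=\Big\{e^{D_N}F,\int_0^1e^{tD_N}\partial_\zeta N\,\dd t\Big\}.
\]
The two series $F\circ\Psi_\zeta$ and $e^{D_N}F$ agree at $\zeta=0$. So \eqref{interp} holds provided that
\begin{equation}\label{coho}
\int_0^1e^{tD_N}\partial_\zeta N\,\dd t=S(\zeta)\quad\text{modulo }\zeta^R .
\end{equation}
By \eqref{dyson}, the coefficient of $\zeta^{j-1}$ in \eqref{coho} reads
\[
j\,\varphi(D_0)N_j=S_j-K_j .
\]
Here $K_j$ is a finite linear combination of integrals, over $t_0,\dots,t_n$ in subsets of $[0,1]$, of the terms
\[
e^{t_nD_0}D_{N_{i_n}}\cdots e^{t_1D_0}D_{N_{i_1}}e^{t_0D_0}N_{i_0},\qquad n\ge1,\quad i_0,\dots,i_n\ge1,\quad i_0+\cdots+i_n=j.
\]
It only involves $N_1,\dots,N_{j-1}$, and it is of order $j$ by Lemma \ref{lem:poly}. Thus Lemma \ref{lem:inv} provides the $N_j$ by induction.

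Since $K_1=0$, we have
\[
S_1-N_1=(\varphi(D_0)-1)N_1=\Big\{\int_0^1(1-t)\,e^{tD_0}N_1\,\dd t,\ N_0\Big\}.
\]
By Lemma \ref{lem:poly}(a), this function is $O(\eps^2\eta)$ when $\|u\|_\eps\lesssim1$, and so are $N_2,\dots,N_R$.
\end{proof}

We write $\Psi=\Psi_1$. The next lemma turns formal invariants into almost conserved quantities.

\begin{lemma}\label{lem:schwarz}
Let $F(\zeta)=Q+\sum_{j=1}^R\zeta^jF_j$, where $Q$ is admissible and $F_j$ is of order $j$. Assume that $\{F(\zeta),N(\zeta)\}\equiv0$. If $[u]\le\eps$ and $A\eta\le1$, then
\[
|F(1)(\Psi(u))-F(1)(u)|\lesssim\eps^2\eta^R .
\]
\end{lemma}

\begin{proof}
The function $f(\zeta)=F(\zeta)(\Psi_\zeta(u))-F(\zeta)(u)$ is holomorphic on the disc $|\zeta|\le(A\eta)^{-1}$. On this disc, $\|\Psi_\zeta(u)\|_\eps\lesssim1$ by Proposition \ref{prop:flow}(i) and Lemma \ref{lem:poly}(c). So $|f|\lesssim\eps^2\eta^{-1}$ by Lemma \ref{lem:poly}(a). By \eqref{interp}, $f$ vanishes to order $R+1$ at $0$. The Schwarz lemma gives $|f(1)|\lesssim\eps^2\eta^{-1}(A\eta)^{R+1}$.
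\end{proof}

\section{Birkhoff normal form}\label{sec:bnf}

We now put $N$ in normal form with respect to one action. This step is purely formal, so it imposes no smallness condition depending on $k$.

\begin{proposition}\label{prop:bnf}
For each $k$, there exists $I(\zeta)=J_k+\sum_{j=1}^R\zeta^jI_j$, with $I_j$ of order $j$, such that $\{I(\zeta),N(\zeta)\}\equiv0$ and
\[
|I(1)(u)-J_k(u)|\lesssim_k\eps^2\eta\qquad\text{whenever }\|u\|_\eps\lesssim1 .
\]
\end{proposition}

\begin{proof}
We look for $\chi=\sum_{j=1}^R\zeta^j\chi_j$, with $\chi_j$ of order $j$. The coefficient of $\zeta^j$ in $e^{D_\chi}N$ is $F_j-D_0\chi_j$. Here $F_j$ is the sum of $N_j$ and of finitely many iterated brackets of $\chi_1,\dots,\chi_{j-1}$ with $N_0,\dots,N_{j-1}$, whose indices add up to $j$. By Lemma \ref{lem:poly}(b), $F_j$ is of order $j$. By Lemma \ref{lem:inv}, we can choose $\chi_j$ such that $D_0\chi_j=F_j-\langle F_j\rangle_k$. Then
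\[
e^{D_\chi}N\equiv N_0+\sum_{j=1}^R\zeta^j\langle F_j\rangle_k,
\]
and the right hand side commutes with $J_k$.

Let $I$ be the truncation of $e^{-D_\chi}J_k$ at order $R$. Then $\{I,N\}\equiv e^{-D_\chi}\{J_k,e^{D_\chi}N\}\equiv0$, and $I_j$ is of order $j$ by Lemma \ref{lem:poly}(b). Since $I_1=\{\chi_1,J_k\}$, the last estimate follows from Lemma \ref{lem:poly}(a).
\end{proof}

\section{Dynamical consequences}\label{sec:dyn}

\subsection{Stability for the period map}

\begin{proposition}\label{prop:stab}
Let $r\ge1$. There is $\eps_0>0$, independent of $E$, such that if $u\in E$, $[u]\le\eps\le\eps_0$ and $0\le n\le\eps^{-r}$, then $\Psi^n(u)$ is well defined and
\[
[\Psi^n(u)]\lesssim\eps,\qquad|\cK(\Psi^n(u))-\cK(u)|\lesssim\eps^{5/2},\qquad|J_k(\Psi^n(u))-J_k(u)|\lesssim_k\eps^{5/2}.
\]
\end{proposition}

\begin{proof}
We choose $R\ge2r+1$, so that $\eps^{-r}\eta^R\le\eps^{1/2}$. By Lemma \ref{lem:coer}, there is $C_1\ge1$ such that $C_1^{-1}[v]^2\le\sigma\cK(v)\le C_1[v]^2$ for $[v]\le1$. Assume that $[\Psi^i(u)]\le2C_1\eps$ for all $i<n$. Then $[\Psi^n(u)]\lesssim\eps$ by Proposition \ref{prop:flow}(i) and Lemma \ref{lem:poly}(c).

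We apply Lemma \ref{lem:schwarz} to $F=N$, with $2C_1\eps$ in place of $\eps$, and we sum over $i<n$. With Proposition \ref{prop:bea}, we get
\[
|\cK(\Psi^n(u))-\cK(u)|\lesssim n\,\eps^2\eta^R+\eps^2\eta\lesssim\eps^{5/2}.
\]
Hence $[\Psi^n(u)]^2\le C_1^2\eps^2+O(\eps^{5/2})\le(2C_1\eps)^2$ if $\eps_0$ is small, and the induction continues. The estimate on $J_k$ is obtained by the same summation, with $F=I$ given by Proposition \ref{prop:bnf}.
\end{proof}

\subsection{Almost preservation of the harmonic actions}\label{sub:limit}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By reversibility and Lemma \ref{lem:X}(a), it is enough to consider $t\ge0$.

\emph{Step 1: truncated equations.} Consider \eqref{trunc} with $\zeta=1$ and a datum in $E$ of size $O(\eps)$. Proposition \ref{prop:stab}, applied with $r+1$ in place of $r$, gives the desired estimates at the times $nT\le\eps^{-r}$. For $\tau\in[0,T]$, Proposition \ref{prop:flow}(i) gives
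\begin{equation}\label{between}
\|u(nT+\tau)-L^\tau u(nT)\|_Z\lesssim\eps\eta .
\end{equation}
The maps $L^\tau$ preserve the actions and the norm of $Y$, and they are uniformly bounded on $X$ by Lemma \ref{lem:X}(a). So the estimates hold at all times up to $\eps^{-r}$, uniformly in $E$.

\emph{Step 2: removing the truncation.} By Lemma \ref{lem:X}(b), there are truncations $P_i\to\mathrm{Id}$ and data $u^0_i=P_iu_i^0$ converging to $u^0$ in $X$. Let $u_i$ be the solutions of the truncated equations. By Proposition \ref{prop:flow}, the solution $u$ of \eqref{KG} exists on $[0,T]$. By \eqref{duh} and \eqref{nl},
\[
\|q_i-q\|_{L^m}\le\|u_i^0-u^0\|_X+C\eta\|q_i-q\|_{L^m}+\|(\mathrm{Id}-P_i)\cD_1g(q)\|_{L^m}.
\]
The operators $(\mathrm{Id}-P_i)\cD$ satisfy \eqref{duh} uniformly and tend to zero on smooth functions. Hence they tend to zero strongly. It follows that $q_i\to q$ in $L^m$, and then, by \eqref{duh} again, that $u_i\to u$ in $C([0,T];X)$.

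In particular, $u(T)$ inherits the bound on $[u_i(T)]$, and we can repeat the argument on $[T,2T]$, and so on. After finitely many steps we reach the time $\eps^{-r}$. All the estimates, including the one on $\cK$ and \eqref{between}, pass to the limit.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:main}]
We have $[u^0]\lesssim\eps$, and the solution stays in $Z$ by \eqref{between}. The same estimate shows that it suffices to consider the times $t=nT$.

Fix $k_0$ and set $u^\sharp=\sum_{k>k_0}\Pi_ku$. If $[u]\lesssim\eps$, then $\|u-u^\sharp\|_X\lesssim_{k_0}\eps$. By \eqref{nl}, it follows that $|S_1(u)-S_1(u^\sharp)|\lesssim_{k_0}\eps^2\eta$, and so
\[
\cK(u)=\cK(u^\sharp)+\frac12\sum_{k\le k_0}b_kJ_k(u)+O_{k_0}(\eps^{5/2}).
\]
Both $\cK$ and the actions $J_k$, $k\le k_0$, are preserved up to $O_{k_0}(\eps^{5/2})$. By Lemma \ref{lem:coer},
\[
\|u^\sharp(t)\|_Y^2\lesssim\sigma\cK(u^\sharp(t))\le\sigma\cK(u^\sharp(0))+O_{k_0}(\eps^{5/2})\lesssim\omega_{k_0}^{-1}\eps^2+O_{k_0}(\eps^{5/2}).
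\]
The sum in the corollary is thus bounded by $C\omega_{k_0}^{-1}\eps^2+O_{k_0}(\eps^{5/2})$. We let $\eps\to0$, then $k_0\to\infty$.
\end{proof}

\subsection{The conformal mass}\label{sub:conf}

\begin{proof}[Proof of Theorem \ref{thm:conf}]
Here $L^T=\mathrm{Id}$, and we take $N_0=0$. Since $\|z_u\|_{L^2}^2=\frac T2\|u\|_Y^2$, we have $|S_1(u)|\sim\|u\|_X^m$ for real $u$. We use Proposition \ref{prop:flow} with $\eps=\eta=1$, and we write $|\cdot|$ for $|\cdot|_1$, which is defined on the unit ball of $X$. The polynomial $S_j$ is homogeneous of degree $2+j(m-2)$, and $|S_j|\le A^j$.

\emph{Step 1: growth of the modified Hamiltonian.} Equation \eqref{coho} now involves no small divisor. It reads
\[
jN_j=S_j-\sum_{n\ge1}\frac1{(n+1)!}\sum_{i_0+\cdots+i_n=j}i_0\,D_{N_{i_n}}\cdots D_{N_{i_1}}N_{i_0}.
\]
If $F$ is homogeneous of degree $a$, the Cauchy estimate on a circle of radius $1/a$ gives $\|\dd^2F(u)(\cdot,w)\|_{X^*}\le ea|F|\,\|w\|_X$ on the unit ball. So by \eqref{vfF} and \eqref{bracket}, homogeneous polynomials of degree at most $Rm$ satisfy
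\[
|\{F,F'\}|\le BR\,|F|\,|F'|,\qquad B:=2emA^2 .
\]
Set $\zeta_R=(8ABR)^{-1}$ and $x_i=BR\sum_{j\le i}j|N_j|\zeta_R^j$. The recursion gives
\[
x_i\le\tfrac14+e^{x_{i-1}}-1-x_{i-1}\qquad(1\le i\le R).
\]
As $x_0=0$, we get $x_R\le1/2$ by induction. Therefore
\begin{equation}\label{gevrey}
\sum_{j\le R}|N_j|\,\zeta_R^j\le4A\zeta_R\le1 .
\end{equation}

\emph{Step 2: almost conservation.} Let $\|u\|_X\le1/2$. For $|\zeta|\le\zeta_R$, Proposition \ref{prop:flow}(i) gives $\|\Psi_\zeta(u)\|_X\le1$. So $N(\zeta)(\Psi_\zeta(u))-N(\zeta)(u)$ is bounded by $2$ on this disc, and it vanishes to order $R+1$ at $0$.

Fix a small $\theta_0\le1/4$. For each small $\zeta>0$, we can choose $R\sim\theta_0/\zeta$ such that $\zeta=\theta\zeta_R$ with $\theta\in[\theta_0/2,\theta_0]$. By the Schwarz lemma and \eqref{gevrey}, the function $\mathcal N=\zeta^{-1}N(\zeta)$ satisfies
\[
|\mathcal N(\Psi_\zeta(u))-\mathcal N(u)|\lesssim R\,\theta_0^R,\qquad\sup_{\|v\|_X\le1}|\mathcal N(v)-S_1(v)|\le4A\theta_0 .
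\]

\emph{Step 3: conclusion.} Let $\|u\|_X\le\delta$ and $n\le2^R$. If the iterates of index less than $n$ have norm at most $1/2$, then
\[
\|\Psi_\zeta^n(u)\|_X^m\lesssim\delta^m+\theta_0+2^RR\,\theta_0^R\lesssim\delta^m+\theta_0 .
\]
We fix $\delta$ and $\theta_0$ so small that this implies $\|\Psi^n_\zeta(u)\|_X\le1/2$. The orbit then stays in this ball during $2^R\ge e^{c/\zeta}$ periods. Intermediate times, negative times and the truncation are handled as in the proof of Theorem \ref{thm:main}. Finally, multiplying a solution of \eqref{KG} by $\delta/(2\eps)$ gives a solution with coupling constant $\zeta=(2\eps/\delta)^{m-2}$, whose datum has norm at most $\delta/2$.
\end{proof}

\subsection{The fully discretized equation}

\begin{proof}[Proof of Theorem \ref{thm:num}]
The proof of Proposition \ref{prop:stab} only relies on \eqref{norms}, on the non-resonance condition, and on the conclusions of Lemma \ref{lem:coer} and Proposition \ref{prop:flow}. We check them, uniformly in $K$ and $h$.

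Let $E$ be the space of pairs of real functions on $\T_K$, $T=2\pi$ and $n_0=T/h$. We replace $\dd t$ by the measure
\[
\frac h2\,\delta_0+h\sum_{0<n<n_0}\delta_{nh}+\frac h2\,\delta_T ,
\]
and we redefine $z_u(t)$ as the first component of $\phi(h\Lambda)L^tu$. The Lebesgue norms, $\|\cdot\|_X$ and $S_1$ are defined accordingly.

Since $s>\frac12-\frac1m$, the Hausdorff--Young and H\"older inequalities give $\|q\|_{L^m(\T_K)}\lesssim\|q\|_{H^s}$. It follows that $[u^0]\lesssim\eps$. The same inequality for $s=1/2$ gives \eqref{norms} and, by duality, $\|(0,f)\|_Z\lesssim\|f\|_{L^{m'}(\T_K)}$.

We take $b_k=2\pi(\omega_k-k)\sim\omega_k^{-1}$. This sequence is non-resonant by Lemma \ref{lem:E}. Since $G\ge0$, we have $y^m\lesssim G(y)+y^2$. As $N_0(u)\sim\|u\|_Y^2\gtrsim\|z_u\|_{L^2}^2$, the conclusion of Lemma \ref{lem:coer} holds with $\sigma=+$.

Let $\Psi_\zeta$ consist of $n_0$ steps of \eqref{fd}, with $g$ replaced by $\zeta g$. Let $S(\zeta)$ be the space-time integral of $G(y)$, where $y(nh)=\phi(h\Lambda)q^n$. Then $u^n-L^{nh}u^0$ is a sum of terms $-\zeta L^{(n-i)h}(0,\phi(h\Lambda)g(y(ih)))$, $0\le i\le n$, with weights at most $h$. By the two bounds above and the triangle inequality, the discrete analogue of \eqref{duh} holds. So the proof of Proposition \ref{prop:flow}(i) and (iii), applied to $y$, is unchanged.

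For (ii), say that a family of symplectic maps $\Theta_\zeta$ has generator $F$ if $\partial_\zeta\Theta_\zeta=\dd\Theta_\zeta\nabla^\perp F$. If $\Theta$ and $\Theta'$ have generators $F$ and $F'$, then $\Theta'\circ\Theta$ has generator $F+F'\circ\Theta$. The generator of $L^h$ is $0$, and that of $V^{\zeta h/2}$ is $\frac h2\int_{\T_K}G(\phi(h\Lambda)q)$. By composition, $\Psi_\zeta$ has generator $S(\zeta)$.

Thus Proposition \ref{prop:stab} gives the result when $n$ is a multiple of $n_0$. The other steps are covered by (i), because $L^t$ preserves the actions and the norm of $Y$.
\end{proof}

\subsection{Instability without the sign condition}\label{sub:inst}

\begin{proof}[Proof of Theorem \ref{thm:inst}]
Let $U(y)=\rho y^2/2+G(y)$. Choose $f\in C_c^\infty((-1,0))$ such that $\kappa:=-\int U(f)>0$. We take $q^0(x)=f(x/\eps^2)$ on $[-2\pi,0]$, and $p^0=-\partial_xq^0$. The bounds on $u^0$ follow by scaling and from Lemma \ref{lem:X}(c).

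Set $\alpha=\partial_tq+\partial_xq$, $\beta=\partial_tq-\partial_xq$ and $\mathfrak e=\beta^2/2+U(q)$. The conservation of the energy and of the momentum, and a direct computation, give
\begin{equation}\label{laws}
\int_\T\Big(\frac{\alpha^2}2+U(q)\Big)\dd x=-\kappa\eps^2,\qquad(\partial_t+\partial_x)\,\mathfrak e=2\,\partial_xU(q).
\end{equation}
Consider $\mathcal V(t)=\int_{-2\pi}^0|x|\,\mathfrak e(t,t+x)\,\dd x$. We have $\mathcal V(0)\le C_f$, where $C_f$ is independent of $\eps$. By \eqref{laws} and an integration by parts,
\begin{equation}\label{virial}
\mathcal V'(t)=2\int_\T U(q)\,\dd x-4\pi U(q(t,t))\le-2\kappa\eps^2-4\pi U(q(t,t)).
\end{equation}

Assume that $\|q(t)\|_{L^m(\T)}\le c$ on $[0,t_1]$, where $c\le1$ will be chosen small. Then $\int_\T|U(q)|\lesssim1$. Hence $\|\alpha\|_{L^2(\T)}\lesssim1$ and $\mathcal V\ge-C$. As long as $\mathcal V(t)\le C_f+1$, the function $\beta$, and therefore $\partial_xq$, is bounded in $L^2(t-2\pi,t-\pi)$. The Gagliardo--Nirenberg inequality on this interval yields
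\[
q(t,t)^2=q(t,t-2\pi)^2\lesssim c .
\]
We fix $c$ so small that this forces $U(q(t,t))\ge0$. By \eqref{virial} and a continuity argument, $\mathcal V(t)\le C_f-2\kappa\eps^2t$ on $[0,t_1]$. So $t_1\lesssim\eps^{-2}$.

Finally, while $\|q\|_{L^m(\T)}\le c$, the energy controls the $H^1\times L^2$ norm, and the smooth solution can be continued. Thus $\|q\|_{L^m(\T)}$ reaches the value $c$ before the time $C\eps^{-2}$.
\end{proof}

\section{Conclusion}

When the high frequencies accumulate on a lattice, the period map of \eqref{KG} has a modified Hamiltonian which is finite on rough data. Under the sign condition it controls the Strichartz norm, and it can then replace the energy in normal form arguments, down to the critical regularity.

Three questions seem natural. The first is whether stability holds in $H^s\times H^{s-1}$, $1/2\le s<1$, without the sign condition. The second is whether the $H^{1/2}\times H^{-1/2}$ norm itself can grow in polynomial time. The third concerns the masses in $\mathcal E$, for which exact resonances might let the high frequencies feed the low ones.

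\appendix
\section{The space \texorpdfstring{$X$}{X}}

\begin{lemma}\label{lem:X}
\begin{enumerate}
\item[(a)] $(L^t)_{t\in\R}$ is a strongly continuous group on $X$, and $(q,p)\mapsto(q,-p)$ is bounded on $X$.
\item[(b)] Finite sums of eigenfunctions are dense in $X$.
\item[(c)] If $M=\T$, then $\|u\|_X\sim\|q\|_{L^m(\T)}+\|p\|_{W^{-1,m}(\T)}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\Phi^t$ be the flow of $\frac12\sum(\omega_k-\nu_k)J_k$. As in \eqref{vfQ}, we have $\|\Phi^tu-u\|_Z\lesssim|t|\,\|u\|_Y$. So $\Phi^t$ is a continuous group on $X$, and $L^{\pm T}=\Phi^{\pm T}$ is bounded on $X$. It follows that $\|z_u\|_{L^m(I\times M)}\lesssim_I\|u\|_X$ for every bounded interval $I$. Together with the continuity of translations in $L^m$, this proves (a).

For $u\in X$, the function $t\mapsto L^t\Phi^{-t}u$ is continuous and $T$-periodic with values in $X$. Each of its Fourier coefficients involves only the finitely many $k$ for which $\nu_k$ has a given value. Its Fej\'er means at $t=0$ converge to $u$ in $X$, which proves (b).

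On $\T$, let $z^0$ solve the massless wave equation with datum $u$. Comparing Fourier coefficients, we get $\|z_u(t)-z^0(t)\|_{H^1}\lesssim\|u\|_Y$ for $t\in[0,2\pi]$. Denote by $\bar q,\bar p$ the mean values of $q,p$. By d'Alembert's formula,
\[
z^0=\bar q+t\bar p+f_+(x-t)+f_-(x+t),\qquad2f_\pm=q-\bar q\mp\partial_x^{-1}(p-\bar p).
\]
The functions $f_\pm$ are the averages of $z^0-\bar q-t\bar p$ along the two families of characteristics. Hence $\|u\|_X\sim\|u\|_Y+\|f_+\|_{L^m(\T)}+\|f_-\|_{L^m(\T)}$, which is (c).
\end{proof}

\begin{thebibliography}{99}

\bibitem{AB24} {\sc C. Abou Khalil, J. Bernier}, \emph{Almost conservation of the harmonic actions for fully discretized nonlinear Klein--Gordon equations at low regularity}, arXiv:2406.12363.

\bibitem{Bam03} {\sc D. Bambusi}, \emph{Birkhoff normal form for some nonlinear PDEs}, Comm. Math. Phys. 234 (2003), 253--285.

\bibitem{BDGS07} {\sc D. Bambusi, J.-M. Delort, B. Gr\'ebert, J. Szeftel}, \emph{Almost global existence for Hamiltonian semilinear Klein--Gordon equations with small Cauchy data on Zoll manifolds}, Comm. Pure Appl. Math. 60 (2007), 1665--1690.

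\bibitem{BG06} {\sc D. Bambusi, B. Gr\'ebert}, \emph{Birkhoff normal form for partial differential equations with tame modulus}, Duke Math. J. 135 (2006), 507--567.

\bibitem{BN98} {\sc D. Bambusi, N. N. Nekhoroshev}, \emph{A property of exponential stability in nonlinear wave equations near the fundamental linear mode}, Phys. D 122 (1998), 73--104.

\bibitem{BeG94} {\sc G. Benettin, A. Giorgilli}, \emph{On the Hamiltonian interpolation of near-to-the-identity symplectic mappings with application to symplectic integration algorithms}, J. Stat. Phys. 74 (1994), 1117--1143.

\bibitem{BG22} {\sc J. Bernier, B. Gr\'ebert}, \emph{Birkhoff normal forms for Hamiltonian PDEs in their energy space}, J. \'Ec. polytech. Math. 9 (2022), 681--745.

\bibitem{BGRi23} {\sc J. Bernier, B. Gr\'ebert, G. Rivi\`ere}, \emph{Dynamics of nonlinear Klein--Gordon equations in low regularity on $\mathbb S^2$}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 40 (2023), 1009--1049.

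\bibitem{BGRo23} {\sc J. Bernier, B. Gr\'ebert, T. Robert}, \emph{Dynamics of quintic nonlinear Schr\"odinger equations in $H^{2/5^+}(\mathbb T)$}, arXiv:2305.05236.

\bibitem{BCE17} {\sc P. Bizo\'n, B. Craps, O. Evnin, D. Hunik, V. Luyten, M. Maliborski}, \emph{Conformal flow on $S^3$ and weak field integrability in $AdS_4$}, Comm. Math. Phys. 353 (2017), 1179--1199.

\bibitem{BT08} {\sc N. Burq, N. Tzvetkov}, \emph{Random data Cauchy theory for supercritical wave equations I: local theory}, Invent. Math. 173 (2008), 449--475.

\bibitem{CK01} {\sc M. Christ, A. Kiselev}, \emph{Maximal functions associated to filtrations}, J. Funct. Anal. 179 (2001), 409--425.

\bibitem{CHL08} {\sc D. Cohen, E. Hairer, C. Lubich}, \emph{Long-time analysis of nonlinearly perturbed wave equations via modulated Fourier expansions}, Arch. Ration. Mech. Anal. 187 (2008), 341--368.

\bibitem{CdV79} {\sc Y. Colin de Verdi\`ere}, \emph{Sur le spectre des op\'erateurs elliptiques \`a bicaract\'eristiques toutes p\'eriodiques}, Comment. Math. Helv. 54 (1979), 508--522.

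\bibitem{FGH16} {\sc E. Faou, P. Germain, Z. Hani}, \emph{The weakly nonlinear large-box limit of the 2D cubic nonlinear Schr\"odinger equation}, J. Amer. Math. Soc. 29 (2016), 915--982.

\bibitem{FG11} {\sc E. Faou, B. Gr\'ebert}, \emph{Hamiltonian interpolation of splitting approximations for nonlinear PDEs}, Found. Comput. Math. 11 (2011), 381--415.

\bibitem{Kap90} {\sc L. Kapitanski}, \emph{Some generalizations of the Strichartz--Brenner inequality}, Leningrad Math. J. 1 (1990), 693--726.

\bibitem{MSS93} {\sc G. Mockenhaupt, A. Seeger, C. D. Sogge}, \emph{Local smoothing of Fourier integral operators and Carleson--Sj\"olin estimates}, J. Amer. Math. Soc. 6 (1993), 65--130.

\bibitem{Nei84} {\sc A. I. Neishtadt}, \emph{The separation of motions in systems with rapidly rotating phase}, J. Appl. Math. Mech. 48 (1984), 133--139.

\bibitem{Roy07} {\sc T. Roy}, \emph{Adapted linear-nonlinear decomposition and global well-posedness for solutions to the defocusing cubic wave equation on $\mathbb R^3$}, arXiv:0710.1115.

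\bibitem{Wei77} {\sc A. Weinstein}, \emph{Asymptotics of eigenvalue clusters for the Laplacian plus a potential}, Duke Math. J. 44 (1977), 883--892.

\end{thebibliography}
\end{document}
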